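\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\title{A short proof of the Tits alternative\\ for topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acts}{\curvearrowright}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\dd}{\mathrm{d}}

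\begin{document}

\maketitle

\begin{abstract}
Sz\H{o}ke proved that minimal actions of virtually cyclic groups have amenable topological full groups, and that every other finitely generated group has a free minimal Cantor action whose topological full group contains a non-abelian free group. We give short elementary proofs of both statements. The first uses neither extensive amenability nor random walks, and reproves the Juschenko--Monod theorem along the way. The second comes down to one counting inequality.
\end{abstract}

\section{Introduction}

\noindent Suppose that a group $G$ acts by homeomorphisms on a non-empty compact Hausdorff space $C$. A homeomorphism $\varphi$ of $C$ belongs to the \emph{topological full group} $[[G\acts C]]$ if $C$ has a partition into open sets on each of which $\varphi$ agrees with an element of $G$. The action is \emph{minimal} if all its orbits are dense.

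The study of these groups goes back to Giordano, Putnam and Skau \cite{GPS99}. For minimal Cantor actions of $\Z$ they are amenable, by a theorem of Juschenko and Monod \cite{JM13}. For minimal Cantor actions of $\Z^2$ they may contain non-abelian free groups, as Elek and Monod showed \cite{EM13}. Sz\H{o}ke \cite{Sz18} found the exact dividing line among finitely generated groups.

\begin{thm}[Sz\H{o}ke]\label{thm:A}
If a virtually cyclic group $G$ acts minimally on a compact Hausdorff space $C$, then $[[G\acts C]]$ is amenable.
\end{thm}

\begin{thm}[Sz\H{o}ke]\label{thm:B}
Every finitely generated group $G$ that is not virtually cyclic has a free minimal action on a Cantor space $\Sigma$ for which $[[G\acts\Sigma]]$ has a non-abelian free subgroup.
\end{thm}

The purpose of this note is to give simpler proofs of both theorems. Apart from textbook facts, the only result they rely on is Justin's theorem on groups of linear growth, which is also used in \cite{Sz18}.

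The proof of Theorem \ref{thm:A} in \cite{Sz18} takes place on an orbit in $C$. The orbit is selected by a Baire category argument and given coordinates by means of an extension cocycle. Amenability then comes from a case analysis in these coordinates, combined with the theory of recurrent and extensively amenable actions \cite{JNdlS16,JMBMdlS18}. We instead write the full group as a \emph{quotient} of a group of permutations of $G$ itself. Point stabilizers then play no role. Moreover, $G$ carries right translations, which commute with the left action and make the coordinates and the case analysis unnecessary. The one invariant mean that we need comes from an explicit formula.

In the proof of Theorem \ref{thm:B} we obtain freeness separately, by taking a product with a free action. As a result we need none of the marker colors and extra labeled edges of \cite{Sz18}. What remains is to pack geodesic segments into the Cayley graph, and we find room for them by counting the points of one ball.

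\begin{remark}
The following ideas come from earlier work.
\begin{itemize}[nolistsep]
\item The plan of acting on finite perturbations of a half-line, with locally finite stabilizers, is that of \cite{JM13}. It is also followed in \cite{Sz18} and in its extension \cite{Sz21} to line-like orbits, where invariant copies of a half-space appear. The sine and cosine vectors of Section \ref{sec:mean} are adapted from the proof of Theorem 2.8 in \cite{JNdlS16}.
\item Writing words in three involutions along paths is the method of \cite{EM13}, which draws on \cite{vD90}. Using maximal packings, from large scales down to small ones, is the idea that \cite{Sz18} credits to Terpai. Lemma \ref{le:packing} is a stripped-down form of it. A related interpolation theorem, not used here, is \cite[Theorem 10.2]{GTWZ21}.
\item Lemmas \ref{le:stab} and \ref{le:free} are classical, and are proved for completeness. The second is a form of Ellis's theorem that every group acts freely on a compact space \cite{Ell60}.
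\end{itemize}
\end{remark}

\section{Preliminaries}

We write $e$ for the identity of $G$. The \emph{piecewise group} $\PW(G)$ consists of the permutations $\gamma$ of $G$ for which the set $\{\gamma(g)g^{-1}:g\in G\}$ is finite.

By Zorn's lemma, every action on a non-empty compact space has a \emph{minimal subset}, that is, a non-empty closed invariant subset on which the action is minimal. We will use that locally finite groups and quotients of amenable groups are amenable.

\begin{lemma}\label{le:stab}
If a group $\Gamma$ acts on a set $Y$ with an invariant mean and with amenable stabilizers, then $\Gamma$ is amenable.
\end{lemma}

\begin{proof}
For one point $y$ in each orbit, take a left invariant mean on the stabilizer of $y$ and regard it as a mean $m_y$ on $\Gamma$. Then $m_{\gamma y}=\gamma m_y$ is well defined. If $\mu$ is an invariant mean on $Y$, then $f\mapsto\mu\bigl(y\mapsto m_y(f)\bigr)$ is a left invariant mean on $\Gamma$.
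\end{proof}

\begin{lemma}\label{le:free}
Every countable group $G$ acts freely by homeomorphisms on a non-empty closed subset $K$ of a countable product of finite sets.
\end{lemma}

\begin{proof}
For $g\neq e$, let $K_g$ be the set of maps $\kappa\colon G\to\{0,1,2\}$ with $\kappa(gx)\neq\kappa(x)$ for all $x$. It is non-empty, because the graph with edges $\{x,gx\}$ has all degrees at most $2$. It is closed, and invariant under the action $(s\cdot\kappa)(x)=\kappa(xs)$. Since $(g\cdot\kappa)(e)=\kappa(g)\neq\kappa(e)$, the element $g$ fixes no point of $K_g$. Take $K=\prod_{g\neq e}K_g$.
\end{proof}

\begin{theorem}[Justin \cite{Jus71}; see \cite{TY16} for a short proof]\label{thm:Justin}
Let $\beta(k)$ be the size of a ball of radius $k$ in a locally finite Cayley graph of $G$. If $\beta(k)=O(k)$, then $G$ is virtually cyclic.
\end{theorem}

\subsection*{Virtually $\Z$ groups}

Let $G$ be infinite and virtually cyclic. Choose $z\in G$ so that $\langle z\rangle$ has finite index $m$, and write $G=t_1\langle z\rangle\sqcup\dots\sqcup t_m\langle z\rangle$. Define the \emph{height} $h\colon G\to\Z$ by $h(t_iz^k)=k$. Each integer is the height of exactly $m$ elements, and
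\[h(gz^k)=h(g)+k\qquad\text{for all } g\in G,\ k\in\Z.\]
For $g=t_iz^k$ and $s\in G$ this gives $h(sg)-h(g)=h(st_i)$. So left multiplication by a fixed element changes heights by a bounded amount, and hence so does every element of $\PW(G)$.

\begin{definition}
A set $A\subset G$ is a \emph{half-space} if for all sufficiently large $L$ we have
\begin{equation}\label{eq:half}
\{g: h(g)\geq L\}\subseteq A\subseteq\{g:h(g)>-L\}.
\end{equation}
We denote the set of half-spaces by $\HH$. By the preceding observation, $\PW(G)$ acts on $\HH$.
\end{definition}

\section{An invariant mean}\label{sec:mean}

\begin{proposition}\label{prop:mean}
If $G$ is infinite and virtually cyclic, then there is a $\PW(G)$-invariant mean on $\HH$.
\end{proposition}

The idea is to choose a random half-space by including the elements of $G$ independently, with probabilities that rise slowly from $0$ to $1$ with the height.

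\begin{proof}
Call $\theta\colon G\to[0,\pi/2]$ a \emph{profile} if it equals $0$ at all sufficiently low heights and $\pi/2$ at all sufficiently great heights. For a profile $\theta$ and $A\in\HH$ put
\[\xi_\theta(A)=\prod_{g\in A}\sin\theta(g)\prod_{g\notin A}\cos\theta(g).\]
All but finitely many factors equal $1$. Note that $\xi_\theta(\gamma A)=\xi_{\theta\circ\gamma}(A)$ for $\gamma\in\PW(G)$.

Given profiles $\theta$ and $\eta$, take a finite set $F$ outside which they agree and have values in $\{0,\pi/2\}$. Both $\xi_\theta(A)$ and $\xi_\eta(A)$ vanish unless $A\setminus F=\theta^{-1}(\pi/2)\setminus F$. Summing over all possibilities for $A\cap F$, we get in $\ell^2(\HH)$
\[\langle\xi_\theta,\xi_\eta\rangle=\prod_{g\in F}\bigl(\sin\theta(g)\sin\eta(g)+\cos\theta(g)\cos\eta(g)\bigr)=\prod_{g\in G}\cos\bigl(\theta(g)-\eta(g)\bigr).\]
In particular $\xi_\theta$ is a unit vector. Since $1-\prod x_i\leq\sum(1-x_i)$ for $x_i\in[0,1]$, and $1-\cos t\leq t^2/2$, it follows that
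\begin{equation}\label{eq:dist}
\|\xi_\theta-\xi_\eta\|_2^2=2-2\langle\xi_\theta,\xi_\eta\rangle\leq\sum_{g\in G}\bigl(\theta(g)-\eta(g)\bigr)^2.
\end{equation}

Now let $\theta_n(g)=\frac{\pi}{2}\min\{1,\max\{0,h(g)/n\}\}$. Suppose that $\gamma\in\PW(G)$ changes heights by at most $D$. Then $\theta_n$ and $\theta_n\circ\gamma$ differ by at most $\pi D/(2n)$ everywhere, and agree at $g$ unless $-D<h(g)<n+D$. By \eqref{eq:dist},
\[\|\xi_{\theta_n}-\xi_{\theta_n\circ\gamma}\|_2^2\leq m(n+2D)\Bigl(\frac{\pi D}{2n}\Bigr)^2\longrightarrow 0\qquad(n\to\infty).\]
By the Cauchy--Schwarz inequality, the probability measures $\mu_n=\xi_{\theta_n}^2$ on $\HH$ satisfy $\|\mu_n-\mu_n\circ\gamma\|_1\leq 2\|\xi_{\theta_n}-\xi_{\theta_n\circ\gamma}\|_2\to0$. Hence any weak-$*$ cluster point of $(\mu_n)$ in $\ell^\infty(\HH)^*$ is an invariant mean.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Throughout this section an infinite virtually cyclic group $G$ acts minimally on a compact Hausdorff space $C$. Fix a point $p$ in a minimal subset $C_0\subseteq C$ for the action of $\langle z\rangle$. Then for every open set $U\ni p$,
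\begin{equation}\label{eq:return}
\text{every sufficiently long interval of $\Z$ contains some $k$ with } z^kp\in U.
\end{equation}
Indeed, the sets $z^{-j}U$ with $j\in\Z$ cover $C_0$, so finitely many of them do, and these contain all the points $z^\ell p$.

\subsection{Lifting to the group}

Let $\mathscr{C}$ be the set of locally constant maps $c\colon C\to G$ such that $\varphi_c(x)=c(x)x$ defines a homeomorphism of $C$. By definition, $[[G\acts C]]=\{\varphi_c:c\in\mathscr{C}\}$. For $c\in\mathscr{C}$ define
\[\gamma_c\colon G\to G,\qquad\gamma_c(g)=c(gp)\,g.\]

\begin{lemma}\label{le:lift}
The set $\Gamma=\{\gamma_c:c\in\mathscr{C}\}$ is a subgroup of $\PW(G)$, and $[[G\acts C]]$ is a quotient of $\Gamma$.
\end{lemma}

\begin{proof}
For $c,d\in\mathscr{C}$ put $(c*d)(x)=c(\varphi_d(x))\,d(x)$. Substituting into the definitions gives $\varphi_{c*d}=\varphi_c\varphi_d$ and $\gamma_{c*d}=\gamma_c\gamma_d$. The map $c'(x)=c(\varphi_c^{-1}(x))^{-1}$ has $\varphi_{c'}=\varphi_c^{-1}$, and both $c*c'$ and $c'*c$ are constantly $e$. So $\Gamma$ is a group of permutations of $G$. It lies in $\PW(G)$ because each $c$ has finite range, by compactness.

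Since $\varphi_c(gp)=\gamma_c(g)p$ and $Gp$ is dense, $\gamma_c$ determines $\varphi_c$. Thus $\gamma_c\mapsto\varphi_c$ is a well defined surjective homomorphism.
\end{proof}

\subsection{Amenable stabilizers}

\begin{proposition}\label{prop:locfin}
The stabilizer in $\Gamma$ of any half-space $A$ is locally finite.
\end{proposition}

\begin{proof}
Suppose that $\gamma_{c_1},\dots,\gamma_{c_n}$ preserve $A$, and let $\Lambda$ be the group they generate. Let $E\subset G$ be the finite set of values of $c_1,\dots,c_n$. Let $F$ be the set of $g\in G$ such that, for some $s\in E$, exactly one of $g$ and $sg$ lies in $A$. By \eqref{eq:half} the heights of such $g$ are bounded, so $F$ is finite. Therefore
\[U=\{x\in C: c_i(gx)=c_i(gp)\text{ for all } g\in F \text{ and all } i\}\]
is an open neighborhood of $p$.

We claim that $\Lambda$ preserves $Az^k$ whenever $z^kp\in U$. As $\gamma_{c_i}(gz^k)=c_i(gz^kp)\,gz^k$, we have to show that
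\[g\in A\iff c_i(gz^kp)\,g\in A\qquad\text{for all } g\in G \text{ and all } i.\]
For $g\notin F$ this follows from the definition of $F$. For $g\in F$ the element on the right is $c_i(gp)\,g=\gamma_{c_i}(g)$, and $\gamma_{c_i}$ preserves $A$. The claim is proved.

Take $L$ so large that \eqref{eq:half} holds and \eqref{eq:return} applies to intervals of length $L$. If $h(g')\geq h(g)+3L$, choose $k$ with $h(g)+L\leq k\leq h(g)+2L$ and $z^kp\in U$. The $\Lambda$-invariant set $Az^k$ then contains $g'$ but not $g$. Hence every $\Lambda$-orbit in $G$ has at most $3Lm$ elements, and so the homomorphisms $\Lambda\to\mathrm{Sym}(3Lm)$ separate the elements of $\Lambda$. Since $\Lambda$ is finitely generated, there are only finitely many such homomorphisms. Thus $\Lambda$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $G$ is finite, then so are $C$ and $[[G\acts C]]$. Otherwise, the action of $\Gamma$ on $\HH$ has an invariant mean by Proposition \ref{prop:mean}, and amenable stabilizers by Proposition \ref{prop:locfin}. By Lemma \ref{le:stab} the group $\Gamma$ is amenable, and hence so is its quotient $[[G\acts C]]$.
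\end{proof}

\section{Proof of Theorem \ref{thm:B}}

From now on $G$ is finitely generated and not virtually cyclic. In particular it is infinite.

\begin{notation}
Fix a finite symmetric generating set $S$ containing $e$. Let $\dd$ be the distance in the Cayley graph with edges $\{x,sx\}$, $s\in S$, so that right translations are isometries. Write $B_k(x)$ for the closed ball of radius $k$ around $x$, and $\beta(k)$ for its size.

Let $\Delta=\langle a_1,a_2,a_3\mid a_1^2=a_2^2=a_3^2=1\rangle$. Its subgroup $\langle a_1a_2,a_2a_3\rangle$ is free of rank two, so it suffices to embed $\Delta$ in a suitable full group.
\end{notation}

\begin{definition}
Let $\Omega$ be the set of homomorphisms $\omega\colon\Delta\to\mathrm{Sym}(G)$, $w\mapsto\omega_w$, such that $\omega_{a_i}(x)\in Sx$ for all $x\in G$ and $i=1,2,3$.
\end{definition}

The coordinates $\omega_{a_i}(x)x^{-1}$ identify $\Omega$ with a closed subset of $(S^3)^G$. For fixed $w$ and $x$, the element $\omega_w(x)$ is a locally constant function of $\omega$. The group $G$ acts on $\Omega$ by the shift homeomorphisms
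\[(g\cdot\omega)_w(x)=\omega_w(xg)g^{-1}.\]

\begin{proposition}\label{prop:embed}
Let $Y\subseteq\Omega$ be a non-empty closed invariant set consisting of injective homomorphisms, let $K$ be as in Lemma \ref{le:free}, and let $\Sigma$ be a minimal subset of $Y\times K$. Then $G$ acts freely on $\Sigma$, the space $\Sigma$ is a Cantor space, and $\Delta$ embeds in $[[G\acts\Sigma]]$.
\end{proposition}

\begin{proof}
The action is free because it is free on $K$, and so $\Sigma$ is infinite. If $\Sigma$ had an isolated point, then by minimality all its points would be isolated, contradicting compactness. Being a closed subset of a countable product of finite sets, $\Sigma$ is therefore a Cantor space.

For $w\in\Delta$ and $\sigma=(\omega,\kappa)\in\Sigma$, put $\widehat w(\sigma)=\omega_w(e)\cdot\sigma$. The map $\widehat w$ is given by an element of $G$ on each piece of a clopen partition. Since $(g\cdot\omega)_w(e)=\omega_w(g)g^{-1}$, we have
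\begin{equation}\label{eq:orbit}
\widehat w(g\cdot\sigma)=\omega_w(g)\cdot\sigma\qquad\text{for all } g\in G.
\end{equation}
It follows that $\widehat v\,\widehat w=\widehat{vw}$, and clearly $\widehat 1=\mathrm{id}$. So $w\mapsto\widehat w$ is a homomorphism to $[[G\acts\Sigma]]$. If $w\neq1$, then $\omega_w(g)\neq g$ for some $g$, and $\widehat w$ moves $g\cdot\sigma$ by \eqref{eq:orbit} and freeness.
\end{proof}

\begin{proposition}\label{prop:exist}
There is a non-empty closed invariant set $Y\subseteq\Omega$ consisting of injective homomorphisms.
\end{proposition}

A \emph{segment} of length $n$ is a sequence $v_0,\dots,v_n$ in $G$ with $\dd(v_i,v_j)=|i-j|$. As $G$ is infinite, segments of every length start at every point. A family of segments is \emph{$r$-separated} if any two of its members are at distance greater than $r$.

\begin{lemma}\label{le:packing}
For all integers $r\geq0$ and $n\geq1$ there is an integer $R=R(r,n)\geq r$ with the following property. To any $R$-separated family $\FF$ of segments one can add segments of length $n$, so that the enlarged family is $r$-separated and every ball of radius $R$ contains an added segment.
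\end{lemma}

\begin{proof}
Let $\rho=r+n$. There is an integer $k\geq\rho$ with
\begin{equation}\label{eq:growth}
\beta(k-\rho)>(2k+1)\,\beta(\rho),
\end{equation}
since otherwise $G$ would be virtually cyclic by Theorem \ref{thm:Justin}. Put $R=2k$. Add to $\FF$ a maximal collection of segments of length $n$ that keeps the family $r$-separated, and let $V$ be the set of all vertices of the enlarged family. Every point of $G$ is within distance $\rho$ of $V$, for otherwise a segment of length $n$ starting there could still be added.

Let $x\in G$. The balls of radius $\rho$ around the points of $V\cap B_k(x)$ cover $B_{k-\rho}(x)$, so $|V\cap B_k(x)|>2k+1$ by \eqref{eq:growth}. But $B_k(x)$ has diameter at most $2k=R$. It therefore meets at most one segment of $\FF$, and contains at most $2k+1$ vertices of that segment. So $B_k(x)$ meets an added segment, which then lies in $B_{k+n}(x)\subseteq B_R(x)$.
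\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
List the non-trivial elements of $\Delta$ as $w_1,w_2,\dots$, and let $n_i$ be the length of the reduced word for $w_i$. Put $r_0=0$ and $r_i=R(r_{i-1},n_i)$. The sets
\[Y_i=\{\omega\in\Omega:\ \omega_{w_i}\text{ moves a point in every ball of radius } r_i\}\]
are closed and $G$-invariant, and $Y=\bigcap_{i\geq1}Y_i$ consists of injective homomorphisms. By compactness, it remains to show that $Y_1\cap\dots\cap Y_N\neq\varnothing$ for every $N$.

Start with the empty family and apply Lemma \ref{le:packing} for $i=N,N-1,\dots,1$. Step $i$ turns an $r_i$-separated family into an $r_{i-1}$-separated one by adding segments of length $n_i$, at least one in every ball of radius $r_i$. The segments of the final family are pairwise disjoint.

On each segment $v_0,\dots,v_{n_i}$ added at step $i$, let the $j$th letter of $w_i$, counted from the right, exchange $v_{j-1}$ and $v_j$. Consecutive letters of a reduced word are different, so the transpositions assigned to any one generator are disjoint. Letting that generator fix all other points, we obtain three involutions of $G$, which define some $\omega\in\Omega$. On each segment added at step $i$ we have $\omega_{w_i}(v_0)=v_{n_i}\neq v_0$. Hence $\omega\in Y_1\cap\dots\cap Y_N$.
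\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Proposition \ref{prop:embed} to the set $Y$ from Proposition \ref{prop:exist}. This gives a free minimal Cantor action whose topological full group contains $\Delta$, and with it a free group of rank two.
\end{proof}

\end{document}
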